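\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof that tournaments have acyclic subgraphs\\ with high chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Kwan and Sudakov showed that every $n$-vertex tournament has an acyclic subgraph with chromatic number at least $n^{5/9-o(1)}$. We give a short, self-contained proof of their theorem, which also improves the bound to $\Omega(n^{4/7}/\log^2 n)$. The proof uses one random ordering and one union bound. Their structural lemma is replaced by a simple consequence of the fact that every transitive tournament has a source. Separately, we show that there are $n$-vertex tournaments whose acyclic subgraphs all have chromatic number $O((n\log n)^{2/3})$, which disproves a conjecture of the same authors.

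\vspace{0.2cm}
\noindent\textbf{MSC Codes:} 05C15, 05C20.
\end{abstract}

\section{Introduction}

The chromatic number of a graph restricts the ways in which its edges can be oriented (see the survey \cite{Hav13}). The classical example is the Gallai--Hasse--Roy--Vitaver theorem: however one orients a $k$-chromatic graph, a directed path on $k$ vertices appears. Burr~\cite{Bur80} conjectured that chromatic number $2k-2$ is enough to force every oriented tree on $k$ vertices; see \cite{FLC26} for recent progress.

Addario-Berry, Havet, Sales, Reed and Thomass\'e~\cite{AHSRT13} noticed that chromatic number $k$ suffices when the orientation is \emph{acyclic}, meaning that it has no directed cycle. This led them to ask how much of the chromatic number of an oriented graph can be retained by an acyclic subgraph. Nassar and Yuster~\cite{NY19} raised the same question for \emph{tournaments}, the orientations of complete graphs.

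\begin{problem}
Estimate the least integer $g(k)$ for which all tournaments on $g(k)$ vertices have an acyclic subgraph with chromatic number at least $k$.
\end{problem}

Given an ordering $\pi$ of the vertices of a tournament $G$, write $G_\pi$ for the spanning subgraph formed by the edges that point from an earlier vertex to a later one. This subgraph is acyclic, and every acyclic subgraph of $G$ is contained in some $G_\pi$. Since an ordering and its reverse split $G$ into two acyclic subgraphs, one of which must have chromatic number at least $\sqrt{|V(G)|}$, we have $g(k)\le k^2$.

Nassar and Yuster conjectured that $g(k)=o(k^2)$. This was confirmed by Fox, Kwan and Sudakov~\cite[Theorem~1.3]{FKS21}, who found an acyclic subgraph with chromatic number at least $n^{5/9-o(1)}$ in every $n$-vertex tournament. Yuster~\cite{Yus25} later adapted their argument to digraphs with small bipartite independence number, with the same exponent. Our main purpose is to give a much shorter proof of the Fox--Kwan--Sudakov theorem. As $4/7>5/9$, the proof in fact gives more.

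\begin{thm}\label{thm:main}
Every $n$-vertex tournament $G$ has an ordering $\pi$ with $\alpha(G_\pi)=O(n^{3/7}\log^2 n)$. The acyclic subgraph $G_\pi$ therefore has chromatic number $\Omega(n^{4/7}/\log^2 n)$, and $g(k)\le k^{7/4+o(1)}$.
\end{thm}

We keep two ideas from \cite{FKS21}. A random ordering works when there are few transitive sets, and a nearly transitive set should be cut into intervals which are then shuffled. Most of the work in \cite{FKS21} goes into linking the two. A nearly transitive set is extracted from the hypergraph of transitive subtournaments by a process of ``alignment'' and ``refinement'', and this process is itself iterated $\sqrt{\log n}$ times. We avoid all of this by asking only that each vertex have few in-neighbours \emph{after} it. A set with no such ordering has a subset of large minimum indegree, and the link then takes a few lines (Lemma~\ref{lem:containers}). The better exponent comes from shuffling many nearly transitive sets together, which also removes the need for cases. The whole proof is in Section~\ref{sec:main}.

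Fox, Kwan and Sudakov also constructed tournaments whose acyclic subgraphs have chromatic number $O(n^{3/4}\log n)$, and conjectured that the exponent $3/4$ is the right one \cite[Theorem~1.4 and Conjecture~4.1]{FKS21}. Our second result shows that it is not.

\begin{thm}\label{thm:construction}
For every $n\ge2$, some $n$-vertex tournament has only acyclic subgraphs of chromatic number $O((n\log n)^{2/3})$. Hence $g(k)=\Omega(k^{3/2}/\log k)$.
\end{thm}

We prove this in Section~\ref{sec:construction}, which is independent of Section~\ref{sec:main}. As in \cite{FKS21}, the construction is that of R\"odl and Winkler~\cite{RW89}, but we choose its parameters differently, and our analysis needs no eigenvalues.

Throughout, logarithms are natural, $\alpha$ denotes the independence number, and $n$ is assumed to be sufficiently large. A set of vertices is \emph{transitive} if it induces a transitive subtournament.

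\section{An ordering with no large independent set}\label{sec:main}

Here we prove Theorem~\ref{thm:main}. A set $S$ is independent in $G_\pi$ exactly when every edge inside $S$ points from a later vertex to an earlier one. In that case $S$ is transitive, and the order in which $\pi$ lists $S$ is determined by $G$. So a small set is unlikely to contain a large independent set, provided that $\pi$ is sufficiently random on it. The first lemma makes this precise.

\begin{lem}\label{lem:shuffle}
Partition the vertices of a tournament $G$ into blocks. Let $\pi$ list the blocks one after another in a fixed order, with each block ordered uniformly at random and independently of the others. If a set $X$ meets at most $b$ blocks, then for every positive integer $k$,
\[
\Pr\bigl(\alpha(G_\pi[X])\ge k\bigr)\le\left(\frac{e^2b|X|}{k^2}\right)^k.
\]
\end{lem}

Call a set $U$ of vertices \emph{$\eps$-degenerate} if it has an ordering in which every vertex is followed by at most $\eps|U|$ of its in-neighbours. The second lemma says that, in the absence of large degenerate sets, all transitive sets fit into a few small ``containers''.

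\begin{lem}\label{lem:containers}
Let $G$ be an $n$-vertex tournament, let $0<\eps<1$ and let $m\ge2$. Suppose that $R\subseteq V(G)$ has no $\eps$-degenerate subset of size at least $m$. Then there are at most $n^{\lceil\eps^{-1}\log n\rceil}$ subsets of $R$, each of size less than $m$, such that every transitive subset of $R$ lies in one of them.
\end{lem}

We first deduce the theorem, and prove the two lemmas afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil n^{1/7}\rceil$ and $\eps=t^{-3}$. Take a maximal collection $U_1,\dots,U_r$ of disjoint $\eps$-degenerate sets of size at least $t^6$, and let $R$ be the set of remaining vertices. Then $r\le t$, and Lemma~\ref{lem:containers} applies to $R$ with $m=t^6$.

Give each $U_j$ an ordering witnessing its degeneracy, and cut this ordering into $t^2$ consecutive intervals of size at most $2|U_j|/t^2$. For $v\in U_j$, let $I(v)$ be the interval containing $v$. Let $B(v)$ be the set of in-neighbours of $v$ that follow it in $U_j$, so that $|B(v)|\le\eps|U_j|$. Let $A_i$ be the union of the $i$th intervals of $U_1,\dots,U_r$, and let $\pi$ be the random ordering of Lemma~\ref{lem:shuffle} with blocks $R,A_1,\dots,A_{t^2}$, in this order.

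Consider the family $\F$ consisting of the following sets, where $(v_1,\dots,v_r)$ ranges over $U_1\times\dots\times U_r$.
\begin{enumerate}
\item[(a)] The sets given by Lemma~\ref{lem:containers}. Each has size at most $t^6$ and lies in one block.
\item[(b)] The sets $I(v_1)\cup\dots\cup I(v_r)$. Each has size at most $2t^5$ and meets at most $t$ blocks.
\item[(c)] The sets $B(v_1)\cup\dots\cup B(v_r)$. Each has size at most $t^4$ and meets at most $t^2$ blocks.
\end{enumerate}
With $k=\lceil 2t^3\log^2n\rceil$, we have $|\F|\le n^{\lceil t^3\log n\rceil}+2n^t<e^k$. In all three cases, the size times the number of blocks is at most $2t^6$. So Lemma~\ref{lem:shuffle} gives, for each $X\in\F$,
\[
\Pr\bigl(\alpha(G_\pi[X])\ge k\bigr)\le\left(2e^2t^6/k^2\right)^k\le e^{-k}.
\]
By the union bound we can fix an outcome of $\pi$ with $\alpha(G_\pi[X])<k$ for all $X\in\F$.

Now let $S$ be independent in $G_\pi$. The set $S\cap R$ is transitive, so it lies in a set of type (a). For each $j$, let $v_j$ be the first vertex of $S\cap U_j$ according to $\pi$, or any vertex of $U_j$ if $S\cap U_j=\emptyset$. Every other vertex of $S\cap U_j$ is an in-neighbour of $v_j$, and lies either in $I(v_j)$ or in a later interval of $U_j$. Hence $S\cap U_j\subseteq I(v_j)\cup B(v_j)$. It follows that $S$ is covered by three members of $\F$, one of each type, so $|S|<3k=O(n^{3/7}\log^2n)$. The bound on the chromatic number follows from $\chi(G_\pi)\ge n/\alpha(G_\pi)$.
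\end{proof}

The covering of $S\cap U_j$ by $I(v_j)\cup B(v_j)$ is taken from the proof of \cite[Lemma~2.3]{FKS21}. Unions of several such sets appear, for a different reason, in the proof of \cite[Lemma~3.2]{Yus25}.

\subsection{Shuffling within blocks}

This is a standard first moment calculation; compare \cite[Lemma~2.7]{FKS21} and \cite[Lemma~2.2]{Yus25}.

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Consider a $k$-element set $S\subseteq X$ with $k_1,\dots,k_b\ge0$ vertices in the respective blocks. At most one ordering of $S$ makes it independent. So $S$ is independent with probability at most $1/(k_1!\cdots k_b!)$, which is at most $b^k/k!$ by the multinomial theorem. There are at most $|X|^k/k!$ choices for $S$, and $k!\ge(k/e)^k$.
\end{proof}

\subsection{Containers for transitive sets}

The following argument is in the style of the container method of Kleitman and Winston~\cite{KW82}.

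\begin{proof}[Proof of Lemma~\ref{lem:containers}]
Consider any $U\subseteq R$ with $|U|\ge m$. Starting from $U$, repeatedly delete a vertex that has at most $\eps|U|$ in-neighbours among the vertices still present. Since $U$ is not $\eps$-degenerate, we get stuck at a nonempty set $W\subseteq U$ in which every vertex has more than $\eps|U|$ in-neighbours. For $w\in W$, obtain $U_w$ from $U$ by removing the in-neighbours of $w$ that lie in $W$. Then $|U_w|\le(1-\eps)|U|$. Moreover, every transitive set $S\subseteq U$ lies in some $U_w$: take $w$ to be the source of $S\cap W$, or any vertex of $W$ if $S\cap W=\emptyset$.

Now begin with the family $\{R\}$. In each round, replace every member $U$ of size at least $m$ by the corresponding sets $U_w$. Every transitive subset of $R$ remains inside some member, and the number of members grows by a factor of at most $n$ per round. After $h=\lceil\eps^{-1}\log n\rceil$ rounds all members have size less than $m$, because $(1-\eps)^hn\le1$.
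\end{proof}

\section{A tournament whose acyclic subgraphs need few colours}\label{sec:construction}

We turn to Theorem~\ref{thm:construction}. The following is an affine version of the R\"odl--Winkler construction~\cite{RW89}, which was also used by Alon, Pach and Solymosi~\cite{APS01}. In \cite{FKS21} the buckets have size about $p^2$. Our improvement in the exponent is due only to taking them smaller.

\begin{defn}\label{def:plane}
Let $p$ be a large prime and let $k=\lfloor p/(30\log p)\rfloor$. Place a \emph{bucket} of $k$ vertices at each point of the affine plane $\FF_p^2$. There are $p(p+1)$ lines, and each of the $p^2k$ vertices lies on $p+1$ of them. For every line $\Lambda$ and every vertex $v$ on $\Lambda$, choose an independent uniformly random label $\xi_\Lambda(v)\in(0,1]$. Two vertices in different buckets lie on a unique common line $\Lambda$, and we direct the edge between them towards the one with the smaller value of $\xi_\Lambda$ (ties have probability zero). Direct the edges within buckets arbitrarily, and call the resulting tournament $G$.
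\end{defn}

\begin{lem}\label{lem:independent}
With positive probability, the tournament $G$ of Definition~\ref{def:plane} satisfies $\alpha(G_\pi[X])\ge\ell$ for every integer $1\le\ell\le k$, every ordering $\pi$ and every set $X$ of at least $5pk\ell$ vertices.
\end{lem}

The theorem follows from this lemma by greedy colouring.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Bertrand's postulate provides a prime $p=\Theta((n\log n)^{1/3})$ with $p^2k\ge n$. Fix an outcome of $G$ as in Lemma~\ref{lem:independent}. It suffices to show that $\chi(G_\pi)=O(p^2)$ for every $\pi$, since any $n$ vertices of $G$ then induce a suitable tournament.

For $\ell=k,k-1,\dots,1$ in turn, remove independent sets of size $\ell$ for as long as at least $5pk\ell$ vertices remain, giving each set a new colour. Stage $k$ uses at most $p^2$ colours. A stage $\ell<k$ begins with fewer than $5pk(\ell+1)$ vertices, so it uses at most $5pk/\ell+1$ colours. Fewer than $5pk$ vertices are left at the end, and we colour them individually. In total we use $p^2+O(pk\log k)=O(p^2)$ colours.
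\end{proof}

It remains to prove the lemma. We use a pared-down form of the scanning procedure from the proof of \cite[Lemma~3.4]{FKS21}.

\begin{proof}[Proof of Lemma~\ref{lem:independent}]
Fix $1\le\ell\le k$ and a sequence of $5pk\ell$ distinct vertices. Call the sequence \emph{bad} if it has no subsequence of length $\ell$ in which all edges point from later terms to earlier ones. We need to show that with positive probability there is no bad sequence for any $\ell$.

Let $\Lambda$ be a line, and let $x_\Lambda$ be the number of terms lying on it. Scan these terms in order, selecting some of them as follows. Suppose that $j$ terms have been selected so far. If the current term $v$ shares a bucket with one of them, skip it. Otherwise reveal $\xi_\Lambda(v)$, and select $v$ if $\xi_\Lambda(v)\in(j/\ell,(j+1)/\ell]$. Stop as soon as $\ell$ terms are selected. These terms lie in distinct buckets and have increasing labels, so in this event the sequence is not bad.

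At most $k\ell$ terms are skipped, and each revealed label leads to a selection with probability $1/\ell$, whatever happened before. So the scan fails with probability at most $\Pr(Y<\ell)$, where $Y\sim\Bin(N,1/\ell)$ and $N=\max\{x_\Lambda-k\ell,0\}$. By Markov's inequality,
\[
\Pr(Y<\ell)\le2^\ell\,\E\bigl[2^{-Y}\bigr]=2^\ell\left(1-\frac1{2\ell}\right)^N\le\exp\left(\frac{3k}2-\frac{x_\Lambda}{2\ell}\right).
\]
The scans on different lines are independent, and $\sum_\Lambda x_\Lambda=5p(p+1)k\ell$. Multiplying over all $p(p+1)$ lines, we see that the sequence is bad with probability at most
\[
\exp\left(\tfrac32p(p+1)k-\tfrac52p(p+1)k\right)\le e^{-p^2k}.
\]
For each $\ell$, the number of sequences is at most $(p^3)^{5pk\ell}\le e^{15pk^2\log p}\le e^{p^2k/2}$. Thus the probability that a bad sequence exists is at most $ke^{-p^2k/2}<1$.
\end{proof}

\section{Concluding remarks}

Together, our two theorems give $k^{3/2-o(1)}\le g(k)\le k^{7/4+o(1)}$. It is natural to ask whether the construction in Section~\ref{sec:construction} is close to optimal.

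\begin{problem}
Does every $n$-vertex tournament have an acyclic subgraph with chromatic number at least $n^{2/3-o(1)}$?
\end{problem}

The quantity $\min_\pi\alpha(G_\pi)$ is known as the \emph{clique number} of the tournament $G$~\cite{AACL23}. Aboulker et al.~\cite{ACD26} asked how large it can be when $G$ has $n$ vertices. They noted that the answer is at least $n^{1/3-o(1)}$, by \cite{APS01}, and at most $O(\sqrt n)$ (see also \cite{GR26}). Theorem~\ref{thm:main} lowers the upper bound to $O(n^{3/7}\log^2n)$.

\end{document}
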